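\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\D}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\,dx}
\newcommand{\norm}[2][]{\lVert#2\rVert_{#1}}
\newcommand{\cz}{c_{\circ}}

\title[Mass thresholds for the Born--Infeld problem]
{A short proof of the mass thresholds for the Born--Infeld problem with
Sobolev-critical and supercritical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
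\begin{abstract}
Mederski and Zeng recently found the mass thresholds for action ground states,
least energy solutions and energy minimizers of
\[
-{\rm div}\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)+\mu u=f(u)
\quad\hbox{in }\RN,\qquad \int_{\RN}|u|^2\dd=2m^2,
\]
when $N\ge3$ and $f$ is Sobolev-critical or supercritical at the origin. We give a
shorter proof of their four main theorems under the same hypotheses. The frequency
$\mu=0$ is treated together with the positive ones, so that a single compactness
lemma suffices. No derivative formula for the action level, minimization on the
mass sphere, multiplier rule or iteration of decay estimates is needed.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns the problem
\begin{equation}\label{eq:P}
\begin{cases}
-{\rm div}\left(\dfrac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)+\mu u=f(u)
&\hbox{in }\RN,\\[5mm]
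\displaystyle\int_{\RN}|u|^2\dd=2m^2,
\end{cases}
\end{equation}
in which $N\ge3$ and $m>0$ are fixed, while $u$ and the \emph{frequency} $\mu>0$
are to be found. With $2^*=2N/(N-2)$, the hypotheses on $f$ are:
\begin{enumerate}[label=\textnormal{(F\arabic*)},leftmargin=2.8em]
\item $f\in\cC^1(\R)$, $f(0)=f'(0)=0$;
\item $s\mapsto f(s)/|s|$ increases strictly on $\R\setminus\{0\}$;
\item $f(s)/s\to+\infty$ as $|s|\to\infty$;
\item there is $p\in[2^*,\infty)$ such that $f(s)/(|s|^{p-2}s)$ stays between two
positive constants for small $s\ne0$.
\end{enumerate}
Neither oddness nor a growth bound at infinity is required.

The operator in \eqref{eq:P} comes from Born--Infeld electrostatics \cite{BdAP}
and from the geometry of spacelike hypersurfaces \cite{BaS}. At a fixed frequency,
the regularity of critical points was established by Byeon, Ikoma, Malchiodi and
Mari \cite{BIMM}, and ground states were constructed by Bieganowski, Ikoma and
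Mederski \cite{BIM}. Solutions of prescribed mass were found by Baldelli, Mederski
and Pomponio \cite{BMP} for $L^2$-subcritical powers. Mederski and Zeng then
treated $2<p<2^*$ in \cite{MZ1} and $p\ge2^*$ in \cite{MZ2}. Following Dovetta,
Serra and Tilli \cite{DST} and Cingolani, Gallo and Tanaka \cite{CGT}, they look
for such solutions among the ground states of the fixed frequency problem.

For $p\ge2^*$ the least action has a positive limit as $\mu\to0^+$, and the main
difficulty of \cite{MZ2} is the behavior of the ground states in this limit. Our
aim is to prove all the main theorems of \cite{MZ2} by a simpler argument.

\subsection{Variational setting}
Integrals are over $\RN$ unless limits are shown. Let $F(s)=\int_0^sf(t)\,dt$,
$G(s)=F(s)+\frac1Nf(s)s$ and $\psi(t)=1-\sqrt{1-t^2}$. On the convex set
\[
\D=\{u\in H^1(\RN):\norm[\infty]{\nabla u}\le1\}
\]
we consider
\[
\Psi(u)=\int\psi(|\nabla u|)\dd,\qquad Q(u)=\tfrac12\norm[2]{u}^2,\qquad
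\cE(u)=\Psi(u)-\int F(u)\dd,
\]
and, for every $\mu\ge0$, the \emph{action} and the \emph{Poho\v{z}aev functional}
\[
I_\mu(u)=\cE(u)+\mu Q(u),\qquad
M_\mu(u)=\Psi(u)-\int G(u)\dd+\frac{N+2}{N}\mu Q(u).
\]
A function $u\in\D$ is a \emph{critical point} of $I_\mu$, in the sense of Szulkin
\cite{S}, if
\begin{equation}\label{eq:crit}
\Psi(v)-\Psi(u)\ge\int\big(f(u)-\mu u\big)(v-u)\dd\qquad\text{for all }v\in\D.
\end{equation}
In \cite{MZ2} the functions $v$ range over a Banach space containing $\D$, with
$\Psi=+\infty$ outside $\D$, which gives the same notion. For $\mu\ge0$ put
\begin{gather*}
\cM_\mu=\{u\in\D\setminus\{0\}:M_\mu(u)=0\},\qquad a(\mu)=\inf_{\cM_\mu}I_\mu,\\
\cC(\mu)=\{u\in\cM_\mu:I_\mu(u)=a(\mu)\},\qquad b_m(\mu)=a(\mu)-\mu m^2.
\end{gather*}
The elements of $\cC(\mu)$ are the \emph{action ground states}. For $\mu>0$ let
$c_-(\mu)$ and $c_+(\mu)$ be the infimum and the supremum of $Q$ on $\cC(\mu)$.
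Finally,
\[
\cS_m=\{u\in\D:Q(u)=m^2\},\qquad e_m=\inf_{\cS_m}\cE,\qquad
B_m=\inf_{\mu>0}b_m(\mu).
\]

\begin{definition}
A \emph{solution} of \eqref{eq:P} is a pair $(\mu,u)$, where $\mu>0$ and
$u\in\cS_m$ satisfies \eqref{eq:crit}. It is a \emph{least energy normalized
solution} (cf.\ \cite{DDGS}) if no solution of \eqref{eq:P} has smaller energy
$\cE$. The \emph{normalized action ground states} are the elements of
$\bigcup_{\mu>0}\cC(\mu)\cap\cS_m$, and the \emph{energy ground states} are the
minimizers of $\cE$ on $\cS_m$.
\end{definition}

We quote one fact about the Born--Infeld operator, the Poho\v{z}aev identity
\cite[Proposition~2.6]{BIMM}, \cite[Lemma~2.3]{BIM}: under (F1),
\begin{equation}\label{eq:poho}
M_\mu(u)=0\qquad\text{whenever $\mu>0$ and $u\in\D$ satisfies \eqref{eq:crit}.}
\end{equation}
(In \cite{BIM} the frequency is $1$; the general case follows by passing to
$\sqrt\mu\,u(\cdot/\sqrt\mu)$.) It enters only in the statements about arbitrary
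solutions, namely Theorems \ref{thm:action}(i) and \ref{thm:least}.

\subsection{Main results}
The following four theorems are \cite[Theorems~1.2--1.5]{MZ2}. The first one
locates the masses of the action ground states.

\begin{theorem}\label{thm:action}
Let \textnormal{(F1)--(F4)} hold, and define
\[
\cz=\inf_{\mu>0}\inf_{\cM_\mu}Q,\qquad c_*=\inf_{\mu>0}c_-(\mu).
\]
Then $a(\mu)$ has a limit $a_0\in(0,\infty)$ as $\mu\to0^+$, and
$0<\cz<c_*<\infty$. In addition:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For $m^2\le\cz$, problem \eqref{eq:P} has no solution.
\item For $m^2<c_*$, no normalized action ground state exists.
\item For $m^2>c_*$, some $\mu>0$ satisfies $\cC(\mu)\subset\cS_m$, so that
$c_-(\mu)=c_+(\mu)=m^2$.
\item For $m^2=c_*$, normalized action ground states exist exactly when
$c_-(\mu_0)=c_*$ for some $\mu_0>0$. For any such $\mu_0$ the set
$\cC(\mu_0)\cap\cS_m$ is nonempty, and on it $\cE=a(\mu_0)-\mu_0c_*\ge a_0$.
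\end{enumerate}
Each $u\in\cC(\mu)$, $\mu>0$, can be written as
\begin{equation}\label{eq:shape}
u(x)=\pm W(|x-x_0|),\qquad x_0\in\RN,\quad
W\text{ positive and strictly decreasing}.
\end{equation}
For odd $f$, the ground states in \textnormal{(iii)} and \textnormal{(iv)} may be
taken positive.
\end{theorem}

The next theorem, on the minimization of the energy, does not assume (F3).

\begin{theorem}[Energy ground states]\label{thm:energy}
Let \textnormal{(F1)}, \textnormal{(F2)} and \textnormal{(F4)} hold. The number
$\widetilde r_e=\inf\{m^2>0:e_m<0\}$ is positive and finite, and
\begin{equation}\label{eq:re}
\widetilde r_e=\min\{Q(v):v\in\D\setminus\{0\},\ \cE(v)\le0\}.
\end{equation}
We have $e_m=0$ for $m^2\le\widetilde r_e$ and $e_m<0$ for $m^2>\widetilde r_e$,
and $e_m$ is attained exactly when $m^2\ge\widetilde r_e$. Every energy ground
state $u$ has the form \eqref{eq:shape}, and $(\mu,u)$ solves \eqref{eq:P} for
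some $\mu>0$.
\end{theorem}

A third threshold governs the global minima of $b_m$.

\begin{theorem}[Least energy normalized solutions]\label{thm:least}
Let \textnormal{(F1)--(F4)} hold, and define
\[
\rho(\mu)=\frac{a(\mu)-a_0}{\mu},\qquad\rho_0=\inf_{\mu>0}\rho(\mu).
\]
Then $c_*\le\rho_0<\widetilde r_e$. In addition:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\cE(u)\ge b_m(\mu)\ge B_m$ for each solution $(\mu,u)$ of \eqref{eq:P}. If
$m^2<\widetilde r_e$, then $B_m>0$, and if $m^2<\rho_0$, then $\cE(u)>a_0$.
\item $B_m$ is attained at some $\mu>0$ exactly when either $m^2>\rho_0$, or
$m^2=\rho_0$ and $\rho$ attains its infimum. When this happens,
$\cC(\mu)\subset\cS_m$ for each such $\mu$, the least energy of a solution of
\eqref{eq:P} is $B_m$, and the least energy normalized solutions are the pairs
$(\mu,u)$ with $\mu>0$, $b_m(\mu)=B_m$ and $u\in\cC(\mu)$.
\end{enumerate}
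\end{theorem}

The last theorem deals with the endpoints. It involves the condition
\begin{equation}\label{eq:comp}
f(s)s\le2^*F(s)\qquad\text{for all }s\in\R.
\end{equation}

\begin{theorem}[Attainment of the thresholds]\label{thm:attain}
Let \textnormal{(F1)--(F4)} hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $N\le6$ or \eqref{eq:comp} holds, then $c_-$ and $\rho$ attain their
infima on $(0,\infty)$, and $c_*<\rho_0$.
\item If $c_-$ does not attain its infimum, then $N\ge7$, and the equation in
\eqref{eq:P} with $\mu=0$ has a radial classical solution $w\in\cM_0$ of constant
sign with $Q(w)=c_*$ and $\cE(w)=a_0$.
\end{enumerate}
\end{theorem}

\subsection{Comments and related results}
\emph{Comparison with the original proof.} The argument differs from that of
\cite{MZ2} in five places.
\begin{enumerate}[label=\textnormal{(\arabic*)},leftmargin=2em]
\item One variational compactness statement, Lemma \ref{lem:compact}, covers all
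$\mu\ge0$. It replaces the fixed frequency compactness imported from \cite{MZ1},
the limit of the radial equations, the iteration of decay estimates and the strong
convergence at zero frequency \cite[Lemmas~5.1, 5.4 and Proposition~5.5]{MZ2}.
\item Rolle's argument replaces the one-sided derivative formulas for $a$ and its
integral representation \cite[Lemma~3.4]{MZ2}.
\item The inequality $\cz<c_*$ comes from differentiating $M_0$ along one explicit
curve of constant mass. In \cite[Lemma~5.2]{MZ2} it is derived from the
Euler--Lagrange equation of an auxiliary constrained problem.
\item Theorem \ref{thm:energy} is reduced to the case (F3) by changing $f$ far
from the origin. This removes the direct minimization on $\cS_m$ and the nonsmooth
multiplier rule \cite[Theorem~A.1]{MZ2}.
\item All dimensions $N\le6$ are handled by one perturbation $w-\mu h$ with a
fixed $h\in\cC_c^\infty(\RN)$. In \cite{MZ2} the dimensions $3,4$ are treated
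separately, and for $N=5,6$ a family of cut-offs is estimated
\cite[Lemma~5.6]{MZ2}.
\end{enumerate}
The auxiliary results just mentioned carry additional information, which we do not
recover.

\emph{Ideas taken from earlier work.} The dilations $u_\theta$ below and the
minimization on $\cM_\mu$ are due to \cite{BIM}. For $\mu>0$ the results of
Section \ref{sec:prelim} are known from \cite{BIM,MZ1}, and \cite{BIM} also treats
$\mu=0$ for supercritical $f$. We give proofs because we need all $\mu\ge0$ and
$p\ge2^*$. The symmetry proof follows \cite[Appendix~B]{MZ1}, and variations of
the radial derivative were used in \cite{BdAP}. Inequality \eqref{eq:super}, the
selection of the frequency and the comparison of action and energy come from
\cite{DST,CGT,MZ1,MZ2}. The mass-preserving scaling is classical, see \cite{J}.
From \cite{MZ2} we take the bound $w\ge c|x|^{2-N}$, the idea of lowering the tail
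of $w$, and the way \eqref{eq:comp} is used. The reason for the dimension $6$,
namely $\langle w,(-\Delta)^{-1}w\rangle=\infty$, was identified for double-power
Schr\"odinger equations by Lewin and Rota Nodari \cite{LRN}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} treats ground states at a fixed frequency $\mu\ge0$.
Theorem \ref{thm:action} is proved in Section \ref{sec:action}, Theorems
\ref{thm:energy} and \ref{thm:least} in Section \ref{sec:energy}, and Theorem
\ref{thm:attain} in Section \ref{sec:zero}.

\section{Preliminaries}\label{sec:prelim}

From now on (F1)--(F4) are in force, except in one step of the proof of Theorem
\ref{thm:energy}. The letters $C,c$ stand for positive constants. The substitution
$u\mapsto-u$, $f(s)\mapsto-f(-s)$ preserves all the hypotheses and thresholds, so
a given function of constant sign may be assumed nonnegative. Put
\[
K(s)=\tfrac12f(s)s-F(s),\qquad J(u)=\frac2{N+2}\Big(\Psi(u)+\int K(u)\dd\Big).
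\]
Then
\begin{equation}\label{eq:J}
NG=(N+2)F+2K,\qquad I_\mu=J+\frac N{N+2}M_\mu .
\end{equation}
By (F1) and (F2), $g(s)=f(s)/s$ is positive and strictly increasing in $|s|$ on
each half-line. Hence $F$ is convex. Since $F(s)=s^2\int_0^1g(ts)t\,dt$ and
$K'(s)=\frac12s^2g'(s)$, the functions $F(s)/s^2$, $G(s)/s^2$ and $K(s)$ are also
positive and increasing in $|s|$ on each half-line, and
\begin{equation}\label{eq:K}
K'(s)s\ge0,\qquad K'\text{ does not vanish identically on any interval.}
\end{equation}
Moreover, $G(s)/s^2\to\infty$ as $|s|\to\infty$ by (F3), and
$G(s)\le C|s|^{2^*}$ on bounded sets by (F4). We also use that
$\frac12t^2\le\psi(t)\le t^2$ and $\psi(t)=\sum_{j\ge1}\beta_jt^{2j}$ on $[-1,1]$,
where $\beta_j>0$.

\begin{lemma}\label{lem:bound}
Let $L>0$ and $u\in\D$. If $Q(u)\le L$ or $\Psi(u)\le L$, then
$\norm[\infty]{u}\le R_L$, where $R_L$ depends only on $N$ and $L$, and
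\[
\int G(u)\dd\le C_L\min\{Q(u),\Psi(u)^{2^*/2}\}.
\]
\end{lemma}
\begin{proof}
As $u$ is $1$-Lipschitz, $|u|\ge\frac12|u(x)|$ on the ball of radius
$\frac12|u(x)|$ about $x$. Thus $|u(x)|^{N+q}\le C\norm[q]{u}^q$ for $q=2$ and
$q=2^*$. Both claims now follow from the Sobolev inequality
$\norm[2^*]{u}^2\le C\Psi(u)$ and from $G(s)\le C_L\min\{s^2,|s|^{2^*}\}$ for
$|s|\le R_L$.
\end{proof}

We give $\D$ the topology of $H^1(\RN)$. By Lemma \ref{lem:bound} and dominated
convergence, all the functionals above are continuous on $\D$. The dilations
$u_\theta(x)=\theta u(x/\theta)$, $\theta>0$, preserve $\D$, and
\begin{equation}\label{eq:dil}
Q(u_\theta)=\theta^{N+2}Q(u),\qquad
I_\mu(u_\theta)=\theta^N\Big(\Psi(u)-\int F(\theta u)\dd+\mu\theta^2Q(u)\Big).
\end{equation}
Let $\cN_\mu=\{u\in\D\setminus\{0\}:M_\mu(u)\le0\}$. These sets decrease as $\mu$
increases, and
\begin{equation}\label{eq:N}
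\Psi(u)+\mu Q(u)\le\int G(u)\dd\qquad\text{for }u\in\cN_\mu .
\end{equation}

\begin{lemma}\label{lem:fibre}
Let $\mu\ge0$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For $u\in\D\setminus\{0\}$, the function $\theta\mapsto I_\mu(u_\theta)$ has
a unique maximum point $\theta_\mu(u)$, and $M_\mu(u_\theta)$ has the sign of
$\theta_\mu(u)-\theta$. The map $(\mu,u)\mapsto\theta_\mu(u)$ is continuous.
\item $a(\mu)=\inf_{\cN_\mu}J$, and $\cC(\mu)$ is the set of minimizers of $J$ on
$\cN_\mu$. The function $a$ is finite, nondecreasing and upper semicontinuous on
$[0,\infty)$.
\item $\Psi\ge c$ and $Q\ge c$ on $\cN_0$. In particular, $a(0)>0$ and $\cz>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\frac d{d\theta}I_\mu(u_\theta)=\frac N\theta M_\mu(u_\theta)$, and
\[
\theta^{-N-2}M_\mu(u_\theta)
=\frac{\Psi(u)}{\theta^2}-\int\frac{G(\theta u)}{\theta^2}\dd+\frac{N+2}N\mu Q(u)
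\]
decreases strictly from $+\infty$ to $-\infty$. For fixed $\theta$ this expression
is continuous in $(\mu,u)$, so its zero is continuous too.

(b) By \eqref{eq:J}, $I_\mu=J$ on $\cM_\mu$. If $u\in\cN_\mu\setminus\cM_\mu$,
then $\theta_\mu(u)<1$, and $J(u_{\theta_\mu(u)})<J(u)$ because $J(u_\theta)$
increases strictly with $\theta$. This gives the first sentence and the
monotonicity. Finally, $a$ is the infimum of the continuous functions
$\mu\mapsto J(u_{\theta_\mu(u)})$, $u\in\D\setminus\{0\}$.

(c) Let $u\in\cN_0$, and use \eqref{eq:N} and Lemma \ref{lem:bound}. If
$\Psi(u)\le1$, then $0<\Psi(u)\le C\Psi(u)^{2^*/2}$, whence $\Psi(u)\ge c$. If
$Q(u)\le1$, then $c\le\Psi(u)\le CQ(u)$.
\end{proof}

We recall two facts on the Schwarz symmetrization $z^*$ of a nonnegative
$z\in H^1(\RN)$, see \cite{BZ,BF}. The P\'olya--Szeg\H{o} inequality states that
$\norm[q]{\nabla z^*}\le\norm[q]{\nabla z}$ for $1\le q\le\infty$. The
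Brothers--Ziemer theorem states that $z$ is a translate of $z^*$ if
$\norm[2]{\nabla z^*}=\norm[2]{\nabla z}$ and $\nabla z^*\ne0$ almost everywhere.

Let $u\in\cN_\mu$. The functionals $M_\mu$, $J$ and $Q$ are additive with respect
to the splitting $u=\max\{u,0\}+\min\{u,0\}$, so one of the two parts, say $z$,
lies in $\cN_\mu$. Put $u^\sharp=\pm|z|^*$, with the sign of $z$. Applying the
P\'olya--Szeg\H{o} inequality to each term of the series for $\psi$, we get
\begin{equation}\label{eq:sym}
u^\sharp\in\cN_\mu,\qquad Q(u^\sharp)\le Q(u),\qquad J(u^\sharp)\le J(u).
\end{equation}
Equality in the last inequality forces $u=z$ and
$\norm[2]{\nabla u^\sharp}=\norm[2]{\nabla u}$.

\begin{lemma}\label{lem:compact}
Let $0\le\mu_n\to\mu$ and $u_n\in\cN_{\mu_n}$ satisfy $J(u_n)-a(\mu_n)\to0$. If
$\mu=0$, suppose also that $Q(u_n)$ is bounded. Then there is $u\in\cC(\mu)$ with
$Q(u)\le\limsup_nQ(u_n)$, and $a(\mu_n)\to a(\mu)$ along a subsequence.
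\end{lemma}
\begin{proof}
By \eqref{eq:sym} we may replace $u_n$ by $u_n^\sharp$. By Lemma
\ref{lem:fibre}(b), $\limsup_nJ(u_n)\le a(\mu)$, so $\Psi(u_n)$ is bounded. Lemma
\ref{lem:bound} and \eqref{eq:N} then bound $\norm[\infty]{u_n}$ and
$\mu_nQ(u_n)$. Thus $Q(u_n)$ is bounded in all cases. Along a subsequence,
$u_n\to u\in\D$ weakly in $H^1(\RN)$ and locally uniformly.

Radial monotonicity gives $|u_n(x)|\le C\min\{1,|x|^{-N/2}\}$, and the power $2^*$
of this bound is integrable. Hence $\int G(u_n)\dd\to\int G(u)\dd$. The limit is
positive by \eqref{eq:N} and Lemma \ref{lem:fibre}(c), so $u\ne0$. The convex
continuous functionals $\Psi$ and $Q$ are weakly lower semicontinuous, and Fatou's
lemma applies to $K$. Therefore $Q(u)\le\liminf_nQ(u_n)$, $u\in\cN_\mu$, and
\[
a(\mu)\le J(u)\le\liminf_na(\mu_n)\le\limsup_na(\mu_n)\le a(\mu).\qedhere
\]
\end{proof}

Taking $\mu_n=\mu>0$, we see that $\cC(\mu)\ne\varnothing$ and that $Q$ attains
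the value $c_-(\mu)$ on $\cC(\mu)$. Taking $u_n\in\cC(\mu_n)$, we see that $a$ is
continuous on $(0,\infty)$. It is continuous at $0$ by Lemma \ref{lem:fibre}(b).
In particular,
\begin{equation}\label{eq:a0}
a_0=\lim_{\mu\to0^+}a(\mu)=a(0)\in(0,\infty).
\end{equation}
The set $\cC(0)$ may be empty.

\begin{proposition}\label{prop:eq}
Let $\mu\ge0$ and $u\in\cC(\mu)$. Then $u$ satisfies \eqref{eq:crit} and
\eqref{eq:shape}, it is a classical solution of the equation in \eqref{eq:P} with
$\norm[\infty]{\nabla u}<1$, and
\begin{equation}\label{eq:weak}
\int\frac{\nabla u\cdot\nabla h}{\sqrt{1-|\nabla u|^2}}\dd
=\int\big(f(u)-\mu u\big)h\dd\qquad\text{for all }h\in H^1(\RN).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Step 1: the variational inequality.} Let $v\in\D$, $z=u+t(v-u)$ with small
$t>0$, and $\theta=\theta_\mu(z)$. Then $I_\mu(u_\theta)\le a(\mu)\le
I_\mu(z_\theta)$. By \eqref{eq:dil} and the convexity of $\Psi$ and $F$,
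\[
0\le t\Big(\Psi(v)-\Psi(u)-\theta\int f(\theta u)(v-u)\dd\Big)
+\mu\theta^2\big(Q(z)-Q(u)\big).
\]
Divide by $t$ and let $t\to0^+$. Since $\theta\to1$, this gives \eqref{eq:crit}.

\emph{Step 2: radial ground states.} Suppose that $u(x)=W(|x|)$ with $W\ge0$
nonincreasing, and let
\[
Z(r)=r^{1-N}\int_0^rs^{N-1}\big(f(W)-\mu W\big)\,ds,\qquad
\varphi=\frac Z{\sqrt{1+Z^2}} .
\]
Fix $R>0$, and let $v\in\D$ be the radial function which equals $u$ for $|x|\ge R$
and has radial derivative $-\varphi$ for $|x|<R$. Thus
$(v-u)(x)=\int_{|x|}^R(\varphi+W')\,ds$ for $|x|<R$, and by Fubini's theorem
\eqref{eq:crit} reads
\[
\int_0^R\Big[\big(\psi(\varphi)-Z\varphi\big)-\big(\psi(-W')+ZW'\big)\Big]
r^{N-1}\,dr\ge0 .
\]
But $\varphi(r)$ is the only minimum point of $t\mapsto\psi(t)-Z(r)t$ on $[-1,1]$.
Hence $-W'=\varphi$ almost everywhere, and
\begin{equation}\label{eq:ode}
W'=-\frac Z{\sqrt{1+Z^2}},\qquad Z'=f(W)-\mu W-\frac{N-1}rZ\qquad(r>0).
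\end{equation}
So $W$ is of class $\cC^1$ on $[0,\infty)$, and the same is true of
$Z(r)/r=\int_0^1t^{N-1}(f(W)-\mu W)(rt)\,dt$. It follows that $u\in\cC^2(\RN)$,
and \eqref{eq:ode} is the equation in \eqref{eq:P}. Since $f(u)-\mu u\in
L^2(\RN)$, the Cauchy--Schwarz inequality gives $|Z(r)|\le Cr^{1-N/2}$. Thus $Z$
is bounded, $\norm[\infty]{\nabla u}<1$, and \eqref{eq:weak} follows by density.

As $W'\le0$, we have $Z\ge0$. If $Z(r_0)=0$ for some $r_0>0$, then $Z'(r_0)=0$, so
the constant pair $(W(r_0),0)$ solves \eqref{eq:ode}. By uniqueness $W$ would be
constant, which is impossible. Hence $W'<0$ on $(0,\infty)$, and $W>0$.

\emph{Step 3: symmetry.} For any $u\in\cC(\mu)$, \eqref{eq:sym} and Lemma
\ref{lem:fibre}(b) give $u^\sharp\in\cC(\mu)$ and $J(u^\sharp)=J(u)$. So $u$ does
not change sign and $\norm[2]{\nabla u^\sharp}=\norm[2]{\nabla u}$. By Step 2,
$\nabla u^\sharp(x)\ne0$ for $x\ne0$. The Brothers--Ziemer theorem shows that $u$
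is a translate of $u^\sharp$.
\end{proof}

\section{The action level and the thresholds}\label{sec:action}

All we need to know about the slope of $a$ comes from one inequality.

\begin{lemma}\label{lem:slope}
If $\mu\ge0$ and $u\in\cC(\mu)$, then
\begin{equation}\label{eq:super}
a(\nu)\le a(\mu)+(\nu-\mu)Q(u)+o(|\nu-\mu|)\qquad\text{as }\nu\to\mu,\ \nu\ge0.
\end{equation}
Moreover:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item If $\mu>0$ is a local minimum point of $b_m$, then $\cC(\mu)\subset\cS_m$.
\item If $0\le\mu_1<\mu_2$, then $a(\mu_2)-a(\mu_1)\ge(\mu_2-\mu_1)c_-(\xi)$ for
some $\xi\in(\mu_1,\mu_2]$. In particular, $\rho_0\ge c_*$.
\item $c_-(\mu)\to\infty$ and $a(\mu)/\mu\to\infty$ as $\mu\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $\theta=\theta_\nu(u)$ tends to $1$ as $\nu\to\mu$, and
\[
a(\nu)\le I_\nu(u_\theta)=I_\mu(u_\theta)+(\nu-\mu)Q(u_\theta)
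\le a(\mu)+(\nu-\mu)\theta^{N+2}Q(u).
\]
This is \eqref{eq:super}. Letting $\nu\to\mu$ from both sides we obtain (a).

(b) Let $\sigma=(a(\mu_2)-a(\mu_1))/(\mu_2-\mu_1)$. The continuous function
$a(\mu)-\sigma\mu$ takes equal values at $\mu_1$ and $\mu_2$, so its minimum over
$[\mu_1,\mu_2]$ is attained at some $\xi\in(\mu_1,\mu_2]$. For $u\in\cC(\xi)$,
inequality \eqref{eq:super} with $\nu\to\xi^-$ gives $Q(u)\le\sigma$.

(c) If $u\in\cC(\mu)$ and $Q(u)\le L$, then $\mu\le C_L$ by \eqref{eq:N} and Lemma
\ref{lem:bound}. This is the first limit. The second follows from (b), since
$a(\mu)\ge a(\mu)-a(\mu/2)\ge\frac\mu2\inf_{\xi>\mu/2}c_-(\xi)$.
\end{proof}

The union of the sets $\cM_\mu$, $\mu>0$, is $\{u\in\D:M_0(u)<0\}$, and $\cz$ is
the infimum of $Q$ on it. If $u$ belongs to this set, so does $u_\theta$ for
$\theta<1$ close to $1$. Therefore
\begin{equation}\label{eq:strict}
Q(u)>\cz\qquad\text{whenever $u\in\D$ and }M_0(u)<0 .
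\end{equation}

\begin{lemma}\label{lem:gap}
$Q(w)>\cz$ for all $\mu\ge0$ and $w\in\cC(\mu)$.
\end{lemma}
\begin{proof}
For $\mu>0$ this is \eqref{eq:strict}. Let $\mu=0$, and put
$w^t(x)=t^{N/2}w(tx)$. Then $Q(w^t)=Q(w)$, and $w^t\in\D$ for $t$ near $1$ because
$\norm[\infty]{\nabla w}<1$. The function
\[
\chi(t)=t^NM_0(w^t)=\Psi\big(t^{(N+2)/2}w\big)-\int G\big(t^{N/2}w\big)\dd
\]
vanishes at $t=1$. By \eqref{eq:weak} with $h=w$ and by \eqref{eq:J},
\[
\chi'(1)=\frac{N+2}2\int f(w)w\dd-\frac N2\int G'(w)w\dd=-\int K'(w)w\dd .
\]
This is negative by \eqref{eq:K}, since $w$ is continuous and not constant. So
$M_0(w^t)<0$ for $t>1$ close to $1$, and \eqref{eq:strict} applies to $w^t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:action}]
The claim on $a_0$ is \eqref{eq:a0}, $\cz>0$ by Lemma \ref{lem:fibre}(c), and
$c_*<\infty$ because $\cC(1)\ne\varnothing$. Choose $\mu_n>0$ and
$u_n\in\cC(\mu_n)$ with $Q(u_n)\to c_*$. By Lemma \ref{lem:slope}(c), a
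subsequence of $(\mu_n)$ converges, and Lemma \ref{lem:compact} yields
\begin{equation}\label{eq:min}
\mu_*\ge0\quad\text{and}\quad u_*\in\cC(\mu_*)\quad\text{with}\quad Q(u_*)\le c_* .
\end{equation}
Lemma \ref{lem:gap} now gives $\cz<c_*$.

Assertion (i) follows from \eqref{eq:poho} and \eqref{eq:strict}, and (ii) from
the definition of $c_*$.

For (iii), take $\mu_1>0$ and $u\in\cC(\mu_1)$ with $Q(u)<m^2$. By
\eqref{eq:super}, $b_m(\nu)<b_m(\mu_1)$ for $\nu>\mu_1$ near $\mu_1$. Since $b_m$
is continuous and tends to $\infty$, its minimum over $[\mu_1,\infty)$ is attained
at an interior point, and Lemma \ref{lem:slope}(a) applies.

For (iv), recall that $Q$ attains the value $c_-(\mu_0)\ge c_*$ on $\cC(\mu_0)$.
Hence $\cC(\mu_0)\cap\cS_m\ne\varnothing$ if and only if $c_-(\mu_0)=c_*$. On this
set $\cE=a(\mu_0)-\mu_0c_*$, which is at least $a_0$ because
$\rho(\mu_0)\ge c_*$.

Finally, \eqref{eq:shape} is part of Proposition \ref{prop:eq}, and
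$\cC(\mu)=-\cC(\mu)$ if $f$ is odd.
\end{proof}

\section{Energy ground states and least energy solutions}\label{sec:energy}

Both theorems of this section rest on two observations. First, if $\mu>0$ and
$u\in\cM_\mu\cap\cS_m$, then
\begin{equation}\label{eq:lower}
\cE(u)=I_\mu(u)-\mu m^2\ge b_m(\mu)\ge B_m,
\end{equation}
and $\cE(u)=B_m$ exactly when $u\in\cC(\mu)$ and $b_m(\mu)=B_m$. Second, $b_m$ is
continuous on $[0,\infty)$, $b_m(0)=a_0$, and $b_m(\mu)\to\infty$ as
$\mu\to\infty$. Hence
\begin{equation}\label{eq:attained}
B_m\text{ is attained at some }\mu>0\iff b_m(\nu)\le a_0\text{ for some }\nu>0 .
\end{equation}
For each such $\mu$, Lemma \ref{lem:slope}(a) gives
$\varnothing\ne\cC(\mu)\subset\cS_m$, and $\cE=B_m$ on $\cC(\mu)$.

The quotient $a(\mu)/\mu$ tends to $\infty$ at both ends of $(0,\infty)$, so it
attains a minimum $r_e>0$ at some $\mu_e>0$. By the properties of $b_m$ just
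listed, $B_m$ has the sign of $r_e-m^2$.

\begin{proof}[Proof of Theorem \ref{thm:energy}]
\emph{Step 1: the case \textnormal{(F3)}.} If $\phi\in\cC_c^\infty(\RN)$ and
$Q(\phi)=m^2$, then $R^{-N/2}\phi(\cdot/R)$ lies in $\cS_m$ for large $R$ and has
energy at most $R^{-2}\norm[2]{\nabla\phi}^2$. Thus $e_m\le0$. If $u\in\cS_m$ and
$\cE(u)\le0$, then
\[
M_0(u)=\cE(u)-\frac1N\int f(u)u\dd<0,
\]
so $u\in\cM_\mu$ for some $\mu>0$, and \eqref{eq:lower} applies.

For $m^2<r_e$ we have $B_m>0$, so there is no such $u$, and $e_m=0$ is not
attained. For $m^2\ge r_e$ we have $B_m\le0<a_0$, so $B_m$ is attained by
\eqref{eq:attained}. Then $e_m=B_m$ is attained, and every energy ground state
lies in $\cC(\mu)$ for some $\mu>0$. This shows that $\widetilde r_e=r_e$ and
proves \eqref{eq:re}. The other claims follow from Proposition \ref{prop:eq}.

\emph{Step 2: removing \textnormal{(F3)}.} For $\phi\in\D\setminus\{0\}$ and
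$\theta\ge1$, (F1) and (F2) give
$\cE(\phi_\theta)\le\theta^N\Psi(\phi)-\theta^{N+2}\int F(\phi)\dd$. So there is
$v\in\D$ with $\cE(v)<0$. Given $m$, let $L=\max\{m^2,Q(v)\}$, take $R_L$ from
Lemma \ref{lem:bound}, and set
\[
\widehat f(s)=f(s)+\operatorname{sgn}(s)\max\{|s|-R_L,0\}^2 .
\]
Then $\widehat f$ satisfies (F1)--(F4). For $u\in\D$ with $Q(u)\le L$, neither
$\cE(u)$ nor the inequality \eqref{eq:crit} changes when $f$ is replaced by
$\widehat f$. Since $Q(v)\le L$, the infimum defining $\widetilde r_e$ and the
right-hand side of \eqref{eq:re} are determined by such functions, so they do not
change either. It remains to apply Step 1 to $\widehat f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:least}]
By Lemma \ref{lem:slope}(b) and Step 1 above,
\[
c_*\le\rho_0\le\rho(\mu_e)=r_e-a_0/\mu_e<r_e=\widetilde r_e .
\]
By \eqref{eq:poho}, inequality \eqref{eq:lower} holds for every solution. Also
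$b_m(\mu)-a_0=\mu(\rho(\mu)-m^2)$, and $B_m$ has the sign of $r_e-m^2$. This gives
(i). It also shows that the condition in \eqref{eq:attained} means
$\rho(\nu)\le m^2$ for some $\nu>0$, which is the criterion in (ii). When it
holds, the ground states at the minimum points of $b_m$ are solutions of energy
$B_m$ by Proposition \ref{prop:eq}. By the equality case in \eqref{eq:lower},
every other solution has larger energy.
\end{proof}

\section{Zero frequency and attainment of the thresholds}\label{sec:zero}

By \eqref{eq:super} with $\mu=0$,
\begin{equation}\label{eq:first}
Q(w)\ge\rho_0\ge c_*\qquad\text{for every }w\in\cC(0).
\end{equation}
The point of Theorem \ref{thm:attain}(i) is to make the first inequality strict.

\begin{lemma}\label{lem:zero}
If \eqref{eq:comp} holds, then $\cC(0)=\varnothing$. If $N\le6$, then
$Q(w)>\rho_0$ for every $w\in\cC(0)$.
\end{lemma}
\begin{proof}
Let $w\in\cC(0)$. Condition \eqref{eq:comp} means that $f(s)s\le2G(s)$. Since
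$2\psi(t)<t^2/\sqrt{1-t^2}$ for $0<t<1$, it would give, by \eqref{eq:weak},
\[
2\Psi(w)<\int\frac{|\nabla w|^2}{\sqrt{1-|\nabla w|^2}}\dd=\int f(w)w\dd
\le2\int G(w)\dd=2\Psi(w),
\]
which is absurd. Let now $N\le6$. We may assume that $w(x)=W(|x|)>0$. We consider
$h\in\cC_c^\infty(\RN)$ with $\norm[2]{\nabla h}=1$. The constants $C,c$ below
depend on $w$ but not on $h$.

\emph{Step 1: $\int wh\dd$ can be made arbitrarily large.} As $\mu=0$, the
function $r^{N-1}Z(r)$ from the proof of Proposition \ref{prop:eq} is positive and
increasing, and $Z$ is bounded. By \eqref{eq:ode}, $-W'(r)\ge cr^{1-N}$, and hence
$W(r)\ge cr^{2-N}$, for $r\ge1$. Fix a smooth $\phi\ge0$ with compact support in
$\{1<|x|<2\}$ and $\norm[2]{\nabla\phi}=1$, and let
$\phi^{(R)}=R^{1-N/2}\phi(\cdot/R)$. Then
\[
\norm[2]{\nabla\phi^{(R)}}=1,\qquad
\int w\phi^{(R)}\dd\ge cR^{3-N/2}\ge c\qquad\text{for }R\ge1 .
\]
The functions $\phi^{(2^j)}$ have disjoint supports. So
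$h=k^{-1/2}\sum_{j=1}^k\phi^{(2^j)}$ satisfies $\norm[2]{\nabla h}=1$ and
$\int wh\dd\ge c\sqrt k$.

\emph{Step 2: a second order bound for $a$.} Fix $h$, and put $A=\int f(w)h\dd$.
By \eqref{eq:weak}, $|A|\le C$. For small $\mu>0$ the function $z=w-\mu h$
satisfies $\norm[\infty]{\nabla z}\le\frac12(1+\norm[\infty]{\nabla w})<1$, so
Taylor's formula and \eqref{eq:weak} give
\[
\Psi(z)\le\Psi(w)-\mu A+C\mu^2 .
\]
Write $\theta=\theta_\mu(z)=1+\tau$. Then $\tau\to0$ as $\mu\to0^+$ by Lemma
\ref{lem:fibre}(a). Since $\int f(w)w\dd=N(\cE(w)-M_0(w))=Na_0$, the convexity of
$F$ yields
\[
\int F(\theta z)\dd\ge\int F(w)\dd+\int f(w)(\theta z-w)\dd
=\int F(w)\dd+Na_0\tau-\theta\mu A .
\]
Inserting both estimates in \eqref{eq:dil}, we obtain
\[
a(\mu)\le I_\mu(z_\theta)\le\theta^N\big(a_0(1-N\tau)+\tau\mu A+C\mu^2\big)
+\mu\theta^{N+2}\Big(Q(w)-\mu\int wh\dd+\mu^2Q(h)\Big).
\]
For small $|\tau|$ we have $(1+\tau)^N(1-N\tau)\le1-\tau^2$. Hence, as
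$\mu\to0^+$,
\[
a(\mu)\le a_0+\mu Q(w)+\big(-a_0\tau^2+C|\tau|\mu+C\mu^2\big)
-\mu^2\int wh\dd+o(\mu^2).
\]
The terms in parentheses add up to at most $C_0\mu^2$, with $C_0$ independent of
$h$. By Step 1 we can choose $h$ with $\int wh\dd>C_0$. Then $\rho(\mu)<Q(w)$ for
small $\mu>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attain}]
Let $\mu_*$ and $u_*$ be as in \eqref{eq:min}. If $\mu_*>0$, then
$c_-(\mu_*)=c_*$.

(i) By Lemma \ref{lem:zero}, no $w\in\cC(0)$ has $Q(w)\le\rho_0$. Since
$Q(u_*)\le c_*\le\rho_0$, we get $\mu_*>0$, so $c_*$ is attained. Moreover, there
is $\delta>0$ such that $c_-\ge\rho_0+\delta$ on $(0,\delta]$, for otherwise Lemma
\ref{lem:compact} would produce such a $w$. By Lemma \ref{lem:slope}(b), also
$\rho\ge\rho_0+\delta$ on $(0,\delta]$. As $\rho$ is continuous and tends to
$\infty$, it attains $\rho_0$ at some $\mu_0>\delta$. Lemma \ref{lem:slope}(b) on
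$[\delta,\mu_0]$ gives
\[
\rho_0\mu_0=\big(a(\mu_0)-a(\delta)\big)+\big(a(\delta)-a_0\big)
>c_*(\mu_0-\delta)+\rho_0\delta ,
\]
that is, $\rho_0>c_*$.

(ii) If $c_*$ is not attained, then $N\ge7$ by (i), and $\mu_*=0$. So
$u_*\in\cM_0$ and $\cE(u_*)=a_0$, while \eqref{eq:min} and \eqref{eq:first} give
$Q(u_*)=c_*$. By Proposition \ref{prop:eq}, a translate of $u_*$ is the required
solution.
\end{proof}

\end{document}
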